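\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A separating norm for nonlinear diffusion]
{A separating norm for the porous medium and fast diffusion equations with a source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K59, Secondary 35A01, 35B44, 35K15, 35K58}
\keywords{Porous medium equation, fast diffusion, global existence, blow-up,
measure data, separating norm.}

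\begin{abstract}
We study the Cauchy problem for $u_t-\Delta u^m=u^p$ with $m>0$ and
$p>\max\{1,m\}$. For each $0<T\leq\infty$ we give an explicit norm on initial
measures whose smallness yields a nonnegative solution up to time $T$ and whose
largeness excludes one. The case $T=\infty$ extends Takahashi's separating norm
theorem from $m=1$ to all $m>0$, and the norm depends on the exponents only
through $p-m$. We also show that, already for $m=1$, no separating norm exists
for sign-changing data.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{eq:main}
\left\{ \begin{aligned}
	&u_t-\Delta u^m=u^p, && x\in \R^n,\; t>0, \\
	&u(\cdot,0)=\mu && \mbox{in } \R^n,
\end{aligned}
\right.
\end{equation}
where $n\geq1$, $m>0$, $p>1$ and $\mu$ is a nonnegative Radon measure.
A function $u_0$ is identified with the measure $u_0\,dx$.
By a solution on $[0,T)$ we mean a nonnegative
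$u\in L^p_{\rm loc}(\R^n\times[0,T))$ such that $u^m$ is also locally integrable and
\begin{equation}\label{eq:weak}
	\int_{\R^n}\psi(\cdot,0)\,d\mu
	+\int_0^T\int_{\R^n}(u\psi_t+u^m\Delta\psi+u^p\psi)\,dxdt=0
\end{equation}
for all $\psi\in C_0^\infty(\R^n\times[0,T))$.
For $0\leq u_0\in L^\infty(\R^n)$, let $T_*(u_0)$ be the supremum of those $T$
for which there is a bounded solution on $[0,T)$. If $m=1$, this is the
existence time of the classical solution.
Following \cite[Subsection 20.5]{QS}, we call a norm, with the value $\infty$
allowed, \emph{separating} if for some $0<c<C<\infty$ and all such $u_0$,
\[
	\|u_0\|\leq c \;\Longrightarrow\; T_*(u_0)=\infty,
	\qquad
	\|u_0\|\geq C \;\Longrightarrow\; T_*(u_0)<\infty.
\]

For $m=1$ and $p>1+2/n$, Takahashi \cite[Theorem 1.1]{Ta} answered
\cite[OP 2.2]{QS} by proving that
\[
	\|f\|_{X_p}:=\sup_{0\not\equiv\phi\in C_0^\infty(\R^n)}
	\frac{\int_{\R^n}|f||\phi|^{p/(p-1)}dx}
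	{\int_0^\infty\int_{\R^n}|\Delta e^{s\Delta}\phi|^{p/(p-1)}dxds}
\]
is separating. Closely related criteria, in terms of duality or capacity, are
due to Baras--Pierre \cite{BP}, Nguyen \cite{Ng} and Diebou--Phuc \cite{DP}.
In the parabolic equations treated there, the diffusion is linear or uniformly
parabolic with linear growth.

For $m>1$, the strongest results we know of are those of Ishige--Miyake--Sato
\cite{IMS}, which refine work of Andreucci--DiBenedetto \cite{AD}.
When $p>m+2/n$, they are expressed through the Morrey norms
\[
	\sup_{x\in\R^n,\;r>0} r^{\frac{2}{p-m}}
	\left(r^{-n}\int_{B_r(x)}u_0^\beta\,dy\right)^{\frac1\beta}.
\]
A bound with $\beta=1$ is necessary for global existence, and smallness with
some $\beta>1$ is sufficient. There are local-in-time versions, and logarithmic
versions for $p=m+2/n$. These results identify the strongest admissible point
singularity, but the necessary and the sufficient conditions involve different
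norms. Our aim is a single norm that serves both purposes for every $m>0$,
including the very fast diffusion range $m\leq(n-2)/n$.

From now on we assume $p>\max\{1,m\}$ and write
\[
	\sigma:=p-m,\quad q:=\sigma+1,\quad q':=\frac{q}{\sigma},\quad
	\alpha:=\frac2\sigma,\quad \theta:=\frac{\sigma}{2(p-1)}.
\]
Problem \eqref{eq:main} is invariant under
\begin{equation}\label{eq:scaling}
	u_\lambda(x,t):=\lambda^\alpha u(\lambda x,\lambda^{1/\theta}t),\qquad
	\mu_\lambda(E):=\lambda^{\alpha-n}\mu(\lambda E)\qquad(\lambda>0).
\end{equation}
For $0<L\leq\infty$, let $\cD_L$ be the set of half-open dyadic cubes $Q$ with
side length $\ell(Q)\leq L$. For a finitely supported family
$a=(a_Q)_{Q\in\cD_L}$ of nonnegative numbers, put
\[
	\phi_a:=\sum_Q a_Q\chi_Q,\qquad \cE(a):=\sum_Q a_Q^{q'}\ell(Q)^{n-\alpha}.
\]
Our norm is
\begin{equation}\label{eq:Ydef}
	\|\mu\|_{Y_L}:=\sup_{a\neq0}\frac{1}{\cE(a)}\int_{\R^n}\phi_a^{q'}\,d|\mu|,
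	\qquad \|\mu\|_Y:=\|\mu\|_{Y_\infty}.
\end{equation}
It can be evaluated without test functions. By Lemma \ref{lem:equiv}, for
$\mu\geq0$ it agrees up to the factor $(q')^{q'}$ with
\begin{equation}\label{eq:bracket}
	[\mu]_L:=\sup_{\substack{Q\in\cD_L\\ \mu(Q)>0}}
	\Bigg(\frac1{\mu(Q)}\sum_{P\subset Q}w_P\,\mu(P)\Bigg)^{\frac1\sigma},
	\qquad w_P:=\ell(P)^2\left(\frac{\mu(P)}{|P|}\right)^{\sigma},
\end{equation}
where $P$ runs over dyadic cubes. Here is the main result.

\begin{theorem}\label{th:main}
Let $n\geq1$, $m>0$ and $p>\max\{1,m\}$. There are $0<c<C<\infty$, depending
only on $n$, $m$ and $p$, with the following properties. Let $0<T\leq\infty$,
let $L:=T^\theta$ and let $\mu$ be a nonnegative Radon measure.
\begin{itemize}
\item[(i)] If $\|\mu\|_{Y_L}\leq c$, then \eqref{eq:main} has a solution on
$[0,T)$ such that
\begin{equation}\label{eq:decay}
	t\,u(x,t)^{p-1}\leq C\left(\|\mu\|_{Y_L}^{p-m}
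	+\frac tT\|\mu\|_{Y_L}^{p-1}\right),
\end{equation}
where $t/\infty:=0$. This solution is bounded if $\mu\in L^\infty(\R^n)$.
\item[(ii)] If $C\leq\|\mu\|_{Y_L}\leq\infty$, then \eqref{eq:main} has no
solution on $[0,T)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:sep}
Let $n\geq1$, $m>0$ and $p>\max\{1,m+2/n\}$. Then $\|\cdot\|_Y$ is a separating
norm for \eqref{eq:main}. On nonnegative bounded functions, it is equivalent to
every other separating norm, and also to $\|\cdot\|_{X_{p-m+1}}$.
\end{corollary}

Thus, up to multiplication of the data by a constant, \eqref{eq:main} has the
same global data as the semilinear equation $u_t-\Delta u=u^{p-m+1}$.
The corollary covers all $m>0$ and $p>1$ for which nontrivial global solutions
exist: see Lemma \ref{lem:range} for $m<p\leq m+2/n$ and \cite[Chapter IV]{SGKM}
for $p\leq m$. For $m=1$, Theorem \ref{th:main} is a dyadic form of the criteria
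quoted above, so its new content is the case $m\neq1$.
We do not determine the best $c$ and $C$.

As an example, let $\mu$ be any positive multiple of $d$-dimensional Lebesgue
measure on $\R^d\times\{0\}$, where $0\leq d<n$. Then $[\mu]_L^\sigma$ is a
multiple of $\sum_{2^j\leq L}2^{j(2-(n-d)\sigma)}$. Hence a local solution exists
if and only if $p<m+2/(n-d)$. When $p=m+2/(n-d)$ and $d\geq1$, small multiples
satisfy the Morrey bound with $\beta=1$ and still admit no solution.

It is natural to ask whether nonnegativity can be dropped as well, since
\cite{DP} gives global solutions for small data of either sign in a space that is
optimal for nonnegative data. It cannot, whatever norm is used.

\begin{theorem}\label{th:sign}
Let $n\geq1$ and $p>1+2/n$. For every $K>0$, the function $Ke^{-p|x|^2}$ is the
arithmetic mean of three real Schwartz functions, each of which is the initial
value of a bounded global solution of
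\begin{equation}\label{eq:signed}
	u_t-\Delta u=|u|^{p-1}u.
\end{equation}
Consequently, the global Schwartz data of \eqref{eq:signed} form an unbounded set
in every norm, and no separating norm exists for sign-changing data.
\end{theorem}

Section \ref{sec:norm} collects the properties of the norm. In Section
\ref{sec:nec} we prove Theorem \ref{th:main} (ii), using test functions in which
each dyadic cube has its own time scale. In Section \ref{sec:ex} we prove (i).
There we compare $\int_0^tu^m ds$ with potentials obtained by spreading out the
mass until its density falls below a given level. This bounds $\int_0^Tu^p dt$
pointwise and reduces the problem to an integral equation in $x$ alone.
Theorem \ref{th:sign} is proved in Section \ref{sec:sign}.
Unless stated otherwise, $C$ depends only on $n$, $m$ and $p$.

\section{Properties of the norm}\label{sec:norm}
In this section all measures are nonnegative. The arguments are dyadic versions
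of familiar ones for trace inequalities, see Kerman--Sawyer \cite{KS} and
Maz'ya--Verbitsky \cite{MV}. We write
\[
	A_r\mu(x):=r^{-n}\mu(B_r(x)).
\]
Testing \eqref{eq:Ydef} with one cube, and covering a ball by cubes, we get
\begin{equation}\label{eq:morrey}
	\mu(Q)\leq\|\mu\|_{Y_L}\ell(Q)^{n-\alpha}\quad(Q\in\cD_L),\qquad
	A_r\mu\leq C\|\mu\|_{Y_L}r^{-\alpha}\quad(r\leq L).
\end{equation}
The definition also shows that $\|\mu\|_{Y_L}\uparrow\|\mu\|_Y$ as
$L\uparrow\infty$, and that $\|\mu_\lambda\|_{Y_{L/\lambda}}=\|\mu\|_{Y_L}$ when
$\lambda$ is an integer power of $2$. We shall often use the identity
\begin{equation}\label{eq:wid}
	w_P^{q'}\ell(P)^{n-\alpha}=w_P\,\mu(P)=\ell(P)^{(\alpha-n)\sigma}\mu(P)^q.
\end{equation}

\begin{lemma}\label{lem:equiv}
$[\mu]_L\leq\|\mu\|_{Y_L}\leq(q')^{q'}[\mu]_L$. Moreover, if $[\mu]_L<\infty$,
then
\begin{equation}\label{eq:carleson}
	\sum_{P\in\cD_L}w_P\,\mu(P)\,b_P\leq[\mu]_L^\sigma
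	\int_{\R^n}\sup_{P\ni x}b_P\,d\mu(x)
	\quad\mbox{ for all } b_P\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cF$ be a finite family of dyadic subcubes of $Q\in\cD_L$. Put $a_P:=w_P$
for $P\in\cF$ and $S:=\sum_{P\in\cF}w_P\mu(P)$. Then $\cE(a)=S$ by
\eqref{eq:wid}, and H\"older's inequality gives
\[
	S=\int_Q\phi_a\,d\mu\leq\mu(Q)^{1/q}(\|\mu\|_{Y_L}S)^{1/q'}.
\]
Hence $S\leq\|\mu\|_{Y_L}^\sigma\mu(Q)$, which is the first inequality.

For \eqref{eq:carleson} we may assume that only finitely many $b_P$ are nonzero.
For $s>0$, group the cubes with $b_P>s$ under the maximal ones. This gives
\[
	\sum_{b_P>s}w_P\,\mu(P)\leq[\mu]_L^\sigma\,\mu\Big(\bigcup_{b_P>s}P\Big),
\]
and integration in $s$ yields \eqref{eq:carleson}.

Finally, let $0\leq g\in L^q(\mu)$, and let $g_P$ be the $\mu$-average of $g$
on $P$, with $g_P:=0$ if $\mu(P)=0$. By H\"older's inequality, \eqref{eq:wid},
\eqref{eq:carleson} and Doob's maximal inequality,
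\[
\begin{aligned}
	\int_{\R^n}\phi_a\,g\,d\mu=\sum_Pa_P\,\mu(P)g_P
	&\leq\cE(a)^{1/q'}\Big(\sum_Pw_P\,\mu(P)g_P^q\Big)^{1/q}\\
	&\leq q'\,\cE(a)^{1/q'}[\mu]_L^{1/q'}\|g\|_{L^q(\mu)}.
\end{aligned}
\]
The remaining inequality follows by duality.
\end{proof}

The next lemma locates the Fujita exponent.

\begin{lemma}\label{lem:range}
If $p>m+2/n$, then $\|f\|_Y\leq C(\|f\|_{L^1}+\|f\|_{L^\infty})$.
If $p\leq m+2/n$, then $\|\mu\|_Y=\infty$ for all $\mu\neq0$.
\end{lemma}

\begin{proof}
If $\|f\|_{L^1}+\|f\|_{L^\infty}\leq1$ and $\mu=|f|\,dx$, then
$w_P\leq\min\{\ell(P)^2,\ell(P)^{2-n\sigma}\}$. For $n\sigma>2$ this bound is
summable over the dyadic side lengths, so $[\mu]_\infty\leq C$.
If $n\sigma\leq2$, then $n-\alpha\leq0$. Given $Q$, let $a_P=1$ for the $J$
smallest dyadic cubes containing $Q$. Then
$J^{q'}\mu(Q)\leq\|\mu\|_Y\,J\ell(Q)^{n-\alpha}$. If $\|\mu\|_Y<\infty$, letting
$J\to\infty$ gives $\mu(Q)=0$.
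\end{proof}

The mass produced by the source will be controlled by the operator
\begin{equation}\label{eq:Ndef}
	\cN_L\omega(x):=\int_0^L(A_r\omega(x))^q\,r\,dr.
\end{equation}
The following proposition solves the associated integral equation. Such a
reduction was used for quasilinear elliptic equations by Phuc--Verbitsky \cite{PV}.

\begin{proposition}\label{pro:major}
For every $K>0$ there is $c_K>0$, depending only on $K$, $n$ and $\sigma$, such
that if $\|\mu\|_{Y_L}\leq c_K$, then some Radon measure $\omega$ satisfies
\[
	\omega=\mu+K\,\cN_L\omega\,dx,\qquad\|\omega\|_{Y_L}\leq2\|\mu\|_{Y_L}.
\]
\end{proposition}

It rests on one estimate.

\begin{lemma}\label{lem:N}
$\|\cN_L\omega\|_{Y_L}\leq C\|\omega\|_{Y_L}^q$, where $C$ depends only on $n$
and $\sigma$.
\end{lemma}

\begin{proof}
We may assume $\|\omega\|_{Y_L}=1$. In this proof, $w_P$ is formed with $\omega$.
Write $P'\sim P$ if $\ell(P')=\ell(P)$ and $P'\subset5P$. This relation is
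symmetric. If $x\in P$ and $\ell(P)\leq r<2\ell(P)$, then $B_r(x)\subset5P$.
Therefore
\[
	\cN_L\omega\leq C\sum_{P\in\cD_L}\frac{\chi_P}{|P|}
	\sum_{P'\sim P}w_{P'}\,\omega(P').
\]
Fix $a$. On $P$ we have $\phi_a=\phi_P^++\phi_P^-$, where
$\phi_P^+:=\sum_{Q\supset P}a_Q$ is constant and
$\phi_P^-:=\sum_{Q\subsetneq P}a_Q\chi_Q$. Since
$w_{P'}\omega(P')\leq\ell(P')^{n-\alpha}$ by \eqref{eq:morrey}, we obtain
\begin{equation}\label{eq:twosums}
	\int_{\R^n}\phi_a^{q'}\cN_L\omega\,dx
	\leq C\sum_P\sum_{P'\sim P}w_{P'}\,\omega(P')(\phi_P^+)^{q'}
	+C\sum_P\ell(P)^{-\alpha}\int_P(\phi_P^-)^{q'}dx.
\end{equation}

Put $\tilde a_Q:=\sum_{Q'\sim Q}a_{Q'}$, so that $\cE(\tilde a)\leq C\cE(a)$.
If $P'\sim P$, then the ancestors of $P'$ and $P$ of any given size are also
related by $\sim$. Thus $\phi_P^+\leq\inf_{P'}\phi_{\tilde a}$.
By \eqref{eq:carleson}, the first sum in \eqref{eq:twosums} is at most
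$C\int\phi_{\tilde a}^{q'}d\omega\leq C\cE(a)$.

For the second sum, set
$x_i:=2^{i\alpha/q'}\|\sum_{\ell(Q)=2^{-i}}a_Q\chi_Q\|_{L^{q'}(\R^n)}$.
Then $\sum_ix_i^{q'}=\cE(a)$. Collect the cubes with $\ell(P)=2^{-j}$ and apply
Minkowski's inequality, and then Young's convolution inequality on $\Z$.
The second sum is at most
\[
	\sum_{j\in\Z}\Big(\sum_{i>j}2^{-(i-j)\alpha/q'}x_i\Big)^{q'}\leq C\cE(a).
	\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:major}]
Let $\omega_0:=\mu$ and $\omega_{j+1}:=\mu+K\cN_L\omega_j\,dx$. This sequence is
nondecreasing. Choose $c_K$ with $2^qCKc_K^\sigma\leq1$, where $C$ is the constant
of Lemma \ref{lem:N}. Then $\|\omega_j\|_{Y_L}\leq2\|\mu\|_{Y_L}$ by induction.
By monotone convergence, the limit has both properties.
\end{proof}

\section{Estimates of solvable initial data}\label{sec:nec}
This section establishes the necessary condition.

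\begin{proposition}\label{pro:nec}
If \eqref{eq:main} has a solution on $[0,T)$, where $0<T\leq\infty$, then
$\|\mu\|_{Y_{T^\theta}}\leq C$.
\end{proposition}

At density $\rho$, diffusion crosses a cube $P$ in time about
$\ell(P)^2\rho^{1-m}$. Accordingly, for a finite family $\cF$ of dyadic cubes and
numbers $\rho_P>0$, we set
\begin{equation}\label{eq:boxes}
	t_P:=\ell(P)^2\rho_P^{1-m},\qquad E_P:=3P\times[0,t_P)\qquad(P\in\cF).
\end{equation}
The times $t_P$ need not increase with the cubes. Nevertheless, the boxes $E_P$
behave as if they were disjoint, in the following sense.

\begin{lemma}\label{lem:overlap}
For each $\kappa>0$ there is $C_\kappa$, depending only on $\kappa$, $n$, $m$ and
$p$, such that
\[
	\int_0^\infty\int_{\R^n}
	\Big(\sum_{P\in\cF}\rho_P^\kappa\chi_{E_P}\Big)^{p/\kappa}dxdt
	\leq C_\kappa\sum_{P\in\cF}\rho_P^p|E_P|.
\]
\end{lemma}

\begin{proof}
Let $\cF_j:=\{P\in\cF;\;2^j\leq\rho_P<2^{j+1}\}$ and
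$N_j:=\sum_{P\in\cF_j}\chi_{E_P}$. At a fixed point $(x,t)$, put
$M:=\max_j2^{j\kappa}N_j^2$. If $N_j\neq0$, then $2^{j\kappa}\leq M$ and
$2^{j\kappa}N_j\leq2^{j\kappa/2}M^{1/2}$. Summing a geometric series gives
$\sum_j2^{j\kappa}N_j\leq C_\kappa M$, and so
\begin{equation}\label{eq:count}
	\Big(\sum_{P\in\cF}\rho_P^\kappa\chi_{E_P}\Big)^{p/\kappa}
	\leq C_\kappa\sum_j2^{jp}N_j^{2p/\kappa}.
\end{equation}
Now fix $x$ and $j$, and consider the cubes $P\in\cF_j$ with $x\in3P$, if any.
There are at most $3^n$ of each side length, and $t_P$ is comparable to
$\ell(P)^22^{j(1-m)}$. Let $t^*$ be the largest of these $t_P$. Then
$N_j(x,t)\leq C(1+\log(t^*/t))$ for $t<t^*$, and $N_j(x,t)=0$ for $t\geq t^*$.
Hence
\[
	\int_0^\infty N_j(x,t)^{2p/\kappa}dt\leq C_\kappa t^*
	\leq C_\kappa\sum_{P\in\cF_j}t_P\chi_{3P}(x).
\]
Integrating in $x$ and using \eqref{eq:count}, we obtain the assertion.
\end{proof}

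We deduce a weak-type form of the required estimate. Inequality \eqref{eq:young}
below is the usual test function inequality, as in \cite[(2.2)]{IMS}.
The new point is the choice of $\eta$.

\begin{lemma}\label{lem:weak}
If \eqref{eq:main} has a solution on $[0,1)$, then
$\mu(\{\phi_a\geq3\})\leq C\cE(a)$ for every finitely supported nonnegative family
$a$ on $\cD_1$.
\end{lemma}

\begin{proof}
Replacing $a_P$ by $\min\{a_P,3\}$, we may assume $a_P\leq3$.
Let $\cF:=\{P;\;a_P>\ell(P)^2\}$. The other cubes contribute at most
$\sum_{j\geq0}4^{-j}<2$ to $\phi_a$. Thus $\sum_{P\in\cF}a_P\chi_P\geq1$ on
$\{\phi_a\geq3\}$. For $P\in\cF$, define $\rho_P>1$ by
$a_P=\ell(P)^2\rho_P^\sigma$. With \eqref{eq:boxes}, we have
\begin{equation}\label{eq:cost}
	t_P=a_P\rho_P^{1-p}\leq3,\qquad
	\rho_P^p|E_P|=3^na_P^{q'}\ell(P)^{n-\alpha}.
\end{equation}

Let $\xi_P\geq0$ be translates and dilates of one smooth function, with $\xi_P=1$
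on $P$ and support in $3P$. Let $\zeta\geq0$ be smooth, with $\zeta(0)=1$ and
$\zeta=0$ on $[1/4,\infty)$. Set
\[
	\eta(x,t):=\sum_{P\in\cF}a_P\,\xi_P(x)\,\zeta(t/t_P).
\]
Then $\eta\in C_0^\infty(\R^n\times[0,1))$. Since $a_P/t_P=\rho_P^{p-1}$,
$a_P/\ell(P)^2=\rho_P^\sigma$ and $a_P/\ell(P)\leq\sqrt3\rho_P^{\sigma/2}$,
\begin{equation}\label{eq:eta}
\begin{gathered}
	|\eta_t|\leq C\sum_{P\in\cF}\rho_P^{p-1}\chi_{E_P},\qquad
	|\Delta\eta|\leq C\sum_{P\in\cF}\rho_P^\sigma\chi_{E_P},\\
	|\nabla\eta|\leq C\sum_{P\in\cF}\rho_P^{\sigma/2}\chi_{E_P}.
\end{gathered}
\end{equation}

Fix a smooth $\Theta:\R\to[0,1]$ with $\Theta(0)=0$ and $\Theta=1$ on
$[1,\infty)$, and an integer $k\geq\max\{p/(p-1),p/\sigma\}$. Put $h:=\Theta(\eta)$
and take $\psi=h^k$ in \eqref{eq:weak}. We have
$-\Delta\psi\leq kh^{k-1}|\Delta h|$ and $0\leq h\leq1$, so Young's inequality
gives
\[
	-u\psi_t-u^m\Delta\psi
	\leq u^p\psi+C|h_t|^{\frac p{p-1}}+C|\Delta h|^{\frac p\sigma}.
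\]
As $\psi(\cdot,0)=1$ on $\{\phi_a\geq3\}$, it follows that
\begin{equation}\label{eq:young}
	\mu(\{\phi_a\geq3\})\leq C\int_0^1\int_{\R^n}
	\left(|\eta_t|^{\frac p{p-1}}+|\Delta\eta|^{\frac p\sigma}
	+|\nabla\eta|^{\frac{2p}\sigma}\right)dxdt.
\end{equation}
Insert \eqref{eq:eta} and apply Lemma \ref{lem:overlap} with $\kappa=p-1$,
$\sigma$ and $\sigma/2$. By \eqref{eq:cost}, the right-hand side is at most
$C\cE(a)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:nec}]
Since $\|\mu\|_{Y_L}\uparrow\|\mu\|_Y$, it is enough to treat $T<\infty$.
After applying \eqref{eq:scaling} with a power of $2$, we may assume
$1\leq T^\theta<2$. Then $\cD_{T^\theta}=\cD_1$, and there is a solution on $[0,1)$.

Let $\cF$ be a finite family of dyadic subcubes of $Q\in\cD_1$. Put
$W:=\sum_{P\in\cF}w_P\chi_P$ and $S:=\int W\,d\mu<\infty$. For $s>0$, Lemma
\ref{lem:weak} with $a_P=3w_P/s$ and \eqref{eq:wid} give
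$\mu(\{W\geq s\})\leq Cs^{-q'}S$. Thus, for every $s_0>0$,
\[
	S=\int_0^\infty\mu(\{W\geq s\})\,ds\leq s_0\,\mu(Q)+Cs_0^{1-q'}S.
\]
Choose $s_0$ with $Cs_0^{1-q'}=1/2$. Then $S\leq2s_0\mu(Q)$, and hence
$[\mu]_1^\sigma\leq2s_0$. We conclude by Lemma \ref{lem:equiv}.
\end{proof}

\section{Existence of solutions}\label{sec:ex}
We turn to the sufficient condition.

\begin{proposition}\label{pro:ex}
There is $c>0$, depending only on $n$, $m$ and $p$, such that if $0<T\leq\infty$,
$L=T^\theta$ and $\|\mu\|_{Y_L}\leq c$, then \eqref{eq:main} has a solution on
$[0,T)$ satisfying \eqref{eq:decay}. It is bounded if $\mu\in L^\infty(\R^n)$.
\end{proposition}

Let $C_b^\infty$ denote the smooth functions that are bounded together with all
their derivatives. We call a solution \emph{regular} on $[0,S]$ if it belongs to
$C_b^\infty(\R^n\times[0,S])$ and has positive infimum. We use two facts from the
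theory of uniformly parabolic equations.
\begin{itemize}
\item[(P1)] For data in $C_b^\infty(\R^n)$ with positive infimum,
\eqref{eq:main} has a regular solution, which stays above that infimum and can be
continued as long as it remains bounded. The same holds for $v_t=\Delta v^m$,
globally in time. The comparison principle holds in this class.
See \cite[Chapters I and V]{LSU}.
\item[(P2)] Let $a$ be measurable with $0<a_0\leq a\leq a_1$. If $z\geq0$ is a
continuous weak subsolution of $z_s=\dv(a\nabla z)$ on $B_1(0)\times(1/2,1]$, then
$z(0,1)^2\leq C(n,a_0,a_1)\int_{1/2}^1\int_{B_1(0)}z^2\,dyds$. See \cite{Mo}.
\end{itemize}

Fix a radial $0\leq\varphi\in C_0^\infty(B_1(0))$ with integral $1$, and put
$\varphi_r:=r^{-n}\varphi(\cdot/r)$. Let $0\leq g\in C_b^\infty(\R^n)$.
For $\lambda>0$ define
\[
	R_\lambda(x):=\sup\{r>0;\;A_rg(x)>\lambda\},\qquad
	H_\lambda(x):=\int_0^{R_\lambda(x)}A_rg(x)\,r\,dr,
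\]
with $R_\lambda(x):=0$ if there is no such $r$. We call $\lambda$
\emph{admissible} if $R_\lambda$ is bounded on $\R^n$.

The first lemma is the key step. The use of potentials for this type of equation
goes back to Pierre \cite{Pi}. Here the potential is cut off at a radius that
depends on the point and on the level $\lambda$.

\begin{lemma}\label{lem:dual}
Let $v$ be bounded with positive infimum on $\R^n\times[0,S]$, and let $v$,
$\nabla v$ and $\nabla^2v$ be continuous there. Set
$W(x,t):=\int_0^tv^m(x,s)\,ds$ and assume that $v\leq g+\Delta W$. Then, for every
admissible $\lambda$,
\[
	W(x,t)\leq C\lambda^mt+CH_\lambda(x)\quad\mbox{ on }\R^n\times[0,S].
\]
\end{lemma}

\begin{proof}
For $\eps>0$ define
\[
	\rho(x):=\sup\Big(\{\eps\}\cup
	\Big\{r-\frac{|x-z|}2;\;z\in\R^n,\;r>0,\;A_rg(z)>3^n\lambda\Big\}\Big).
\]
This function is bounded and $\frac12$-Lipschitz. In particular,
\begin{equation}\label{eq:rho1}
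	|x-y|<\rho(y)\quad\Longrightarrow\quad
	\tfrac23\rho(x)\leq\rho(y)\leq2\rho(x).
\end{equation}
We claim that
\begin{equation}\label{eq:rho2}
	A_{2\rho(x)}g(x)\leq3^n\lambda,\qquad
	2\rho(x)\leq\max\{2\eps,R_\lambda(x)\}.
\end{equation}
If the first inequality failed, the choice $z=x$, $r=2\rho(x)$ would give
$\rho(x)\geq2\rho(x)$. For the second, suppose that $A_rg(z)>3^n\lambda$ and
$|x-z|<2r$. Then $B_r(z)\subset B_{3r}(x)$, so $A_{3r}g(x)>\lambda$ and
$3r\leq R_\lambda(x)$. This proves \eqref{eq:rho2}.

Regarding $\varphi$ as a function of $|x|$, let
$\Psi(x):=\int_{|x|}^\infty s\varphi(s)\,ds$. Then
$0\leq\Psi\in C_0^\infty(B_1(0))$ and $\nabla\Psi=-x\varphi$, which implies
$\Delta[r^{1-n}\Psi(\cdot/r)]=\partial_r\varphi_r$. Define
\[
	V(x):=\int_{\R^n}\int_0^{\rho(y)}r^{1-n}\,
	\Psi\Big(\frac{x-y}r\Big)\,dr\;g(y)\,dy.
\]
This function is continuous, and \eqref{eq:rho1} gives
\begin{equation}\label{eq:V}
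	0\leq V(x)\leq C\int_0^{2\rho(x)}A_rg(x)\,r\,dr.
\end{equation}
In the sense of distributions,
\[
	g(x)+\Delta V(x)=\int_{\R^n}\varphi_{\rho(y)}(x-y)\,g(y)\,dy.
\]
Since $\rho\geq\eps$, the right-hand side is smooth, and hence so is $V$.
By \eqref{eq:rho1} and \eqref{eq:rho2}, the right-hand side is at most
$CA_{2\rho(x)}g(x)\leq C\lambda=:\lambda'$.

The bounded function $Z:=W-V-(\lambda')^mt$ therefore satisfies
\[
	Z_t=v^m-(\lambda')^m,\qquad\Delta Z\geq v-g-\Delta V\geq v-\lambda'.
\]
By the mean value theorem, $Z_t=a(v-\lambda')$ with a bounded function $a>0$.
Thus $Z_t\leq a\Delta Z$ and $Z(\cdot,0)\leq0$, and the maximum principle gives
$Z\leq0$. It remains to use \eqref{eq:V} and \eqref{eq:rho2}, and to let
$\eps\to0$.
\end{proof}

In the next three lemmas, $u$ is a regular solution of \eqref{eq:main} on $[0,S]$
with $S\leq1$. We assume that
\begin{equation}\label{eq:boot}
	u(\cdot,0)+\int_0^Su^p(\cdot,t)\,dt\leq g,\qquad
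	t\,u^{p-1}\leq1\;\mbox{ on }\R^n\times[0,S],
\end{equation}
and that $A_rg\leq\delta r^{-\alpha}$ for $0<r\leq1$, with some $\delta>0$.
Covering large balls by unit balls, we then have
\begin{equation}\label{eq:gbound}
	A_rg\leq C_0\,\delta\max\{r^{-\alpha},1\}\quad\mbox{ for all }r>0,
\end{equation}
where $C_0$ depends only on $n$.

We first make Lemma \ref{lem:dual} pointwise in time. For this we use the
monotonicity of B\'enilan--Crandall \cite{BC}, which was combined with potentials
in a similar way by Bonforte--V\'azquez \cite{BV}.

\begin{lemma}\label{lem:point}
For every admissible $\lambda$, $x\in\R^n$ and $0<t\leq S$,
\[
	u^m(x,t)\leq C\lambda^m+Ct^{-1}H_\lambda(x).
\]
\end{lemma}

\begin{proof}
Fix $t$, and let $v$ be the regular solution of $v_s=\Delta v^m$ with
$v(\cdot,0)=u(\cdot,t/2)$. The function
\[
	\bar u(x,s):=e^{2s/t}\,v\Big(x,\int_0^se^{2(m-1)s'/t}ds'\Big)
\]
solves $\bar u_s=\Delta\bar u^m+(2/t)\bar u$. By \eqref{eq:boot},
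$u(x,t/2+s)$ is a subsolution of this equation for $0\leq s\leq t/2$. Hence
\begin{equation}\label{eq:uv}
	u(x,t)\leq e\,v(x,\tau),\qquad\tau:=t\int_0^{1/2}e^{2(m-1)s}ds.
\end{equation}

Next we show that
\begin{equation}\label{eq:mono}
	\tau\,v^m(x,\tau)\leq C\int_0^{2\tau}v^m(x,s)\,ds.
\end{equation}
Let $m\neq1$. For $\gamma\geq1$, the function $\gamma v(x,\gamma^{m-1}s)$ is a
solution with larger data than $v$, so it dominates $v$. Thus
$v(x,s)\geq2^{-1/|m-1|}v(x,\tau)$ for $s\in[\tau,2\tau]$ if $m>1$, and for
$s\in[\tau/2,\tau]$ if $m<1$. If $m=1$, the formula for the heat kernel gives
$v(x,s)\geq2^{-n/2}v(x,\tau)$ for $s\in[\tau,2\tau]$. In each case
\eqref{eq:mono} follows.

Finally, put $\tilde v(\cdot,s):=u(\cdot,s)$ for $s\leq t/2$ and
$\tilde v(\cdot,s):=v(\cdot,s-t/2)$ for $s\geq t/2$. Integrating the two equations
in time and using \eqref{eq:boot}, we find
\[
	\tilde v(\cdot,s)-\Delta\int_0^s\tilde v^m\,ds'
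	=u(\cdot,0)+\int_0^{\min\{s,t/2\}}u^p\,ds'\leq g.
\]
By Lemma \ref{lem:dual} for $\tilde v$ at time $t/2+2\tau$, the right-hand side of
\eqref{eq:mono} is at most $C\lambda^mt+CH_\lambda(x)$. Together with
\eqref{eq:uv}, this gives the assertion.
\end{proof}

Integration over the levels $\lambda$ now bounds the mass produced at each point.
This is the step in which $p$ and $m$ combine into $p-m$.

\begin{lemma}\label{lem:mass}
For $x\in\R^n$, $0<\ell\leq1$ and $0<\tau\leq S$,
\[
	\int_0^\tau u^p(x,t)\,dt\leq C(\delta\ell^{-\alpha})^p\tau+C\,\cN_\ell\,g(x).
\]
\end{lemma}

\begin{proof}
Let $\Lambda:=C_0\delta(\ell/2)^{-\alpha}$. By \eqref{eq:gbound},
$R_\lambda\leq\ell/2$ for all $\lambda\geq\Lambda$. By Lemma \ref{lem:point},
there is a constant $C_1$ such that, for these $\lambda$, the inequality
$u(x,t)>C_1\lambda$ forces $t\leq\lambda^{-m}H_\lambda(x)$. The layer cake formula
gives
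\[
	\int_0^\tau u^p(x,t)\,dt\leq(C_1\Lambda)^p\tau
	+C\int_\Lambda^\infty\lambda^{\sigma-1}H_\lambda(x)\,d\lambda.
\]
Put $M_r:=\sup_{r\leq R\leq\ell/2}A_Rg(x)$. If $\lambda\geq\Lambda$ and
$r<R_\lambda(x)$, then $\lambda<M_r$. By Fubini's theorem,
\[
	\int_\Lambda^\infty\lambda^{\sigma-1}H_\lambda(x)\,d\lambda
	\leq\frac1\sigma\int_0^{\ell/2}M_r^\sigma A_rg(x)\,r\,dr
	\leq\frac1\sigma\int_0^{\ell/2}M_r^q\,r\,dr.
\]
Since $A_{R'}g\geq2^{-n}A_Rg$ for $R\leq R'\leq2R$, we have
$M_r^q\leq C\int_r^\ell(A_Rg(x))^q\,dR/R$. Changing the order of integration once
more, we bound the last expression by $C\cN_\ell\,g(x)$.
\end{proof}

The next estimate improves the second inequality in \eqref{eq:boot}.

\begin{lemma}\label{lem:sup}
For $x\in\R^n$ and $0<t\leq S$,
\[
	t\,u(x,t)^{p-1}\leq C(\delta^\sigma+\delta^{p-1}t).
\]
\end{lemma}

\begin{proof}
Let $M$ be the supremum of $s\,u(y,s)^{p-1}$ over $\R^n\times(0,t]$. Choose a point
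$(x_0,t_0)$ of this set such that $\Lambda:=u(x_0,t_0)$ satisfies
$t_0\Lambda^{p-1}\geq M/2$. Set
\[
	R:=(t_0\Lambda^{m-1})^{1/2},\qquad U(y,s):=\Lambda^{-1}u(x_0+Ry,t_0s).
\]
For $1/2\leq s\leq1$ we have $U^{p-1}\leq4$, and $U_s\leq\Delta U^m+2U$ by
\eqref{eq:boot}. Hence $z:=(e^{1-2s}U-1/4)_+$ is a weak subsolution of
$z_s=\dv(a\nabla z)$ with $a:=m\max\{U,1/4\}^{m-1}$, and $C^{-1}\leq a\leq C$.
Moreover, $z(0,1)=e^{-1}-1/4>0$ and $z^2\leq CU^m$. So (P2) yields
\begin{equation}\label{eq:lower}
	\Lambda^m\leq\frac C{t_0R^n}\int_{B_R(x_0)}\int_0^{t_0}u^m(y,s)\,dsdy.
\end{equation}

Take $\lambda:=C_0\delta\max\{R^{-\alpha},1\}$. By \eqref{eq:gbound},
$R_\lambda\leq R$, and for $r\leq R$,
\[
	\int_{B_R(x_0)}A_rg\,dy\leq C\int_{B_{2R}(x_0)}g\,dy\leq C\lambda R^n.
\]
Thus $\int_{B_R(x_0)}H_\lambda\,dy\leq C\lambda R^{n+2}$. By \eqref{eq:boot},
Lemma \ref{lem:dual} applies to $v=u$, and \eqref{eq:lower} becomes
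\[
	\Lambda^m\leq C\lambda^m+C\lambda R^2/t_0=C\lambda^m+C\lambda\Lambda^{m-1}.
\]
Dividing by $\Lambda^m$, we see that $\Lambda\leq C\lambda$. If $R\leq1$, this
gives $t_0\Lambda^{p-1}=R^2\Lambda^\sigma\leq C\delta^\sigma$. If $R>1$, it gives
$t_0\Lambda^{p-1}\leq C\delta^{p-1}t$. Since $M\leq2t_0\Lambda^{p-1}$, the
assertion follows.
\end{proof}

We can now remove the assumption \eqref{eq:boot} by continuation in time.

\begin{lemma}\label{lem:apriori}
There are $K,\delta_0>0$, depending only on $n$, $m$ and $p$, with the following
property. Let $0<T<\infty$, $0<\delta\leq\delta_0$ and
$0<\eps\leq\delta T^{-1/(p-1)}$. Suppose that nonnegative
$f,h\in C_b^\infty(\R^n)$ satisfy
\[
	f+K\,\cN_{T^\theta}h\leq h,\qquad
	A_rh\leq\delta r^{-\alpha}\quad(0<r\leq T^\theta).
\]
Then the regular solution with data $f+\eps$ exists on $[0,T]$. For $0<t\leq T$
and $0<\ell\leq T^\theta$, it satisfies
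\begin{gather}
	t\,u(\cdot,t)^{p-1}\leq C(\delta^\sigma+\delta^{p-1}t/T),\label{eq:ap1}\\
	\int_0^tu^p(\cdot,s)\,ds
	\leq C\left(\ell^{-\alpha p}t+\ell^2T^{-\frac q{p-1}}+\cN_\ell\,h\right).
	\label{eq:ap2}
\end{gather}
\end{lemma}

\begin{proof}
Since $\alpha q-2=\alpha$, we have
$\cN_{L/\lambda}(h_\lambda)=(\cN_Lh)_\lambda$. The statement is therefore
invariant under \eqref{eq:scaling}, and we may take $T=1$. Let $g:=h+3\delta$.
For $r,\ell\leq1$,
\[
	A_rg\leq C\delta r^{-\alpha},\qquad
	\cN_\ell\,g\leq C\cN_\ell\,h+C\delta^q\ell^2.
\]
Let $I$ be the set of $S\in(0,1]$ such that $u$ is regular on $[0,S]$ and
\eqref{eq:boot} holds. This is an interval, and it contains all small $S$ because
$g-u(\cdot,0)\geq2\delta$. It is closed in $(0,1]$ by (P1), since
\eqref{eq:boot} prevents blow-up.

For $S\in I$, Lemmas \ref{lem:mass} and \ref{lem:sup}, with $C\delta$ in place of
$\delta$, give
\[
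	\int_0^Su^p\,dt\leq C_2(\delta^p+\delta^q+\cN_1h),\qquad
	t\,u^{p-1}\leq C_2(\delta^\sigma+\delta^{p-1})\quad(t\leq S),
\]
where $C_2$ depends only on $n$, $m$ and $p$. Take $K:=C_2$. Since $p,q>1$, we can
choose $\delta_0\leq1$ so small that $C_2(\delta^p+\delta^q)\leq\delta$ and
$C_2(\delta^\sigma+\delta^{p-1})\leq1/2$ for $\delta\leq\delta_0$. Then
\[
	u(\cdot,0)+\int_0^Su^p\,dt\leq f+K\cN_1h+2\delta\leq g-\delta,\qquad
	t\,u^{p-1}\leq\frac12\quad(t\leq S).
\]
The solution continues beyond $S$ with $u$ and $u_t$ bounded, so $I$ is also open
in $(0,1]$. Hence $1\in I$, and the same two lemmas give \eqref{eq:ap1} and
\eqref{eq:ap2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:ex}]
We may assume $\mu\neq0$. Let $K$ and $\delta_0$ be as in Lemma
\ref{lem:apriori}. If $c$ is small, then Proposition \ref{pro:major} and
\eqref{eq:morrey} provide $\omega=\mu+K\cN_L\omega\,dx$ with
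\[
	A_r\omega\leq\delta r^{-\alpha}\quad(r\leq L),\qquad
	\delta:=C\|\mu\|_{Y_L}\leq\delta_0.
\]
The functions $f_k:=\varphi_{1/k}*\mu$ and $h_k:=\varphi_{1/k}*\omega$ belong to
$C_b^\infty(\R^n)$, and $A_rh_k=\varphi_{1/k}*A_r\omega$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
	\cN_\ell\,h_k\leq\varphi_{1/k}*\cN_\ell\,\omega\qquad(\ell\leq L).
\end{equation}
In particular, $f_k+K\cN_Lh_k\leq h_k$. Put $T_k:=\min\{T,k\}$ and
$\eps_k:=\min\{1/k,\delta T_k^{-1/(p-1)}\}$. Lemma \ref{lem:apriori} gives regular
solutions $u_k$ on $[0,T_k]$ with data $f_k+\eps_k$.

By \eqref{eq:ap1}, the $u_k$ are uniformly bounded away from $t=0$. Let
$\zeta\in C_0^\infty(\R^n\times(0,T))$. For large $k$, multiplying the equation by
$u_k^m\zeta^2$ gives
\[
	\iint\zeta^2|\nabla u_k^m|^2
	\leq C\iint\left(u_k^{m+1}|\zeta\zeta_t|+u_k^{2m}|\nabla\zeta|^2
	+u_k^{p+m}\zeta^2\right).
\]
Thus $\nabla u_k^m$ is bounded in $L^2_{\rm loc}(\R^n\times(0,T))$. Since
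$s\mapsto s^{1/m}$ is uniformly continuous on bounded sets, it follows that
$u_k-\varphi_r*u_k\to0$ in $L^1_{\rm loc}(\R^n\times(0,T))$ as $r\to0$, uniformly
in $k$. For fixed $r$, the equation shows that $\varphi_r*u_k$ is locally Lipschitz
in $(x,t)$, uniformly in $k$. By the Arzel\`a--Ascoli theorem, a subsequence of
$u_k$ converges to some $u$ almost everywhere and in
$L^p_{\rm loc}(\R^n\times(0,T))$.

We must still exclude concentration of $u_k^p$ at $t=0$. By \eqref{eq:ap2} and
\eqref{eq:jensen}, for $R>0$, $t\leq T_1$ and $\ell\leq T_1^\theta$,
\[
	\sup_k\int_0^t\int_{B_R(0)}u_k^p\,dxds
	\leq CR^n\Big(\ell^{-\alpha p}t+\ell^2T_1^{-\frac q{p-1}}\Big)
	+C\int_{B_{R+1}(0)}\cN_\ell\,\omega\,dx.
\]
As $\cN_L\omega$ is locally integrable, the last integral tends to $0$ with
$\ell$. Letting first $t\to0$ and then $\ell\to0$, we see that the left-hand side
tends to $0$ with $t$. Hence $u_k\to u$ in $L^p_{\rm loc}(\R^n\times[0,T))$.
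Because $p>\max\{1,m\}$, we may pass to the limit in \eqref{eq:weak}. So $u$ is a
solution with data $\mu$, and \eqref{eq:ap1} gives \eqref{eq:decay}.

If $\mu\in L^\infty(\R^n)$, then for a short time all $u_k$ lie below the solution
of $y'=y^p$, $y(0)=\|\mu\|_{L^\infty}+1$. Together with \eqref{eq:decay}, this
shows that $u$ is bounded.
\end{proof}

The main theorem and its corollary now follow.

\begin{proof}[Proof of Theorem \ref{th:main}]
Part (i) is Proposition \ref{pro:ex}. Part (ii) holds as soon as $C$ exceeds the
constant of Proposition \ref{pro:nec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sep}]
If $\|u_0\|_Y\leq c$, then $T_*(u_0)=\infty$ by Theorem \ref{th:main} (i).
If $\|u_0\|_Y\geq2C$, then $\|u_0\|_{Y_L}\geq C$ for some finite $L$, and (ii)
gives $T_*(u_0)\leq L^{1/\theta}$. Hence $\|\cdot\|_Y$ is separating.

Given two separating norms for the same equation, a nonnegative function that is
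small in one of them is a global datum, and so is bounded by a fixed constant in
the other. By homogeneity the two norms are equivalent on such functions.
Finally, the pairs $(m,p)$ and $(1,q)$ have the same $\sigma$, and thus the same
norm $\|\cdot\|_Y$. So $\|\cdot\|_Y$ is separating for $u_t-\Delta u=u^q$.
Since $q>1+2/n$, so is $\|\cdot\|_{X_q}$ by \cite[Theorem 1.1]{Ta}. These two norms
are therefore equivalent.
\end{proof}

\section{Sign-changing initial data}\label{sec:sign}
We add to a large Gaussian a rapid oscillation, chosen so that its nonlinear
self-interaction cancels the Gaussian in a very short time. The same transfer from
high to low frequencies produces norm inflation in Bourgain--Pavlovi\'c \cite{BoP}
and blow-up in Brandolese--Cortez \cite{BrC}. Here it prevents blow-up.

Write $F(u):=|u|^{p-1}u$, $E(x):=e^{-|x|^2}$ and
$\|\cdot\|_*:=\|\cdot\|_{L^1}+\|\cdot\|_{L^\infty}$. Let $\langle\cdot\rangle$
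denote the mean of a $2\pi$-periodic function. For $b\in\R$, set
\[
	g_s(\vartheta):=e^{-s}\cos\vartheta+be^{-4s}\cos2\vartheta,\qquad
	\Gamma(b):=\int_0^\infty\langle F(g_s)\rangle\,ds.
\]
Then $\Gamma(0)=0$ and
$\Gamma'(0)=\frac p{p+3}\langle|\cos\vartheta|^{p-1}\cos2\vartheta\rangle$.
This is positive, because $|\cos\vartheta|^{p-1}$ is a strictly increasing function
of $\cos2\vartheta$, which has mean zero. We fix $b$ with $\Gamma:=\Gamma(b)<0$.

\begin{lemma}\label{lem:cancel}
Fix $K>0$ and $\beta\in\R$, and let $a_N:=(KN^2/|\Gamma|)^{1/p}$. For large $N$, the
solution $u_N$ of \eqref{eq:signed} with initial value
\[
	f_{N,\beta}(x):=KE(x)^p+a_NE(x)\,g_0(Nx_1+\beta)
\]
exists on $[0,1/N]$, and $\|u_N(\cdot,1/N)\|_*\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
In this proof, $N\geq1$ and constants may depend on $K$. For $\kappa>0$ and
$\xi\in\R$,
\begin{equation}\label{eq:gauss}
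	e^{t\Delta}\big[e^{-\kappa|x|^2+i\xi x_1}\big]
	=(1+4\kappa t)^{-\frac n2}
	\exp\Big(\frac{-\kappa|x|^2+i\xi x_1-\xi^2t}{1+4\kappa t}\Big).
\end{equation}
Let $z_N(t):=e^{t\Delta}[E\,g_0(Nx_1+\beta)]$. By \eqref{eq:gauss}, for $t\leq1$
and for each fixed $s>0$,
\begin{equation}\label{eq:z}
	\|z_N(t)\|_*\leq Ce^{-N^2t/5},\qquad
	\lim_{N\to\infty}\|z_N(s/N^2)-E\,g_s(Nx_1+\beta)\|_*=0.
\end{equation}
Put $J_N(t):=a_N^p\int_0^te^{(t-s)\Delta}F(z_N(s))\,ds$. Then $\|J_N(t)\|_*\leq C$
for $t\leq1$, and
\[
	J_N(1/N)=\frac K{|\Gamma|}\int_0^N
	e^{(N^{-1}-sN^{-2})\Delta}F(z_N(s/N^2))\,ds.
\]
The integrand is bounded by $Ce^{-ps/5}$ in $\|\cdot\|_*$. We claim that, for
fixed $s$, it converges in this norm to $\langle F(g_s)\rangle E^p$.
By \eqref{eq:z}, we may replace $F(z_N(s/N^2))$ by $E^pF(g_s(Nx_1+\beta))$.
By uniform approximation, we may then replace $F(g_s)$ by a trigonometric
polynomial. For such a polynomial the claim follows from \eqref{eq:gauss} with
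$\kappa=p$, since $t=N^{-1}-sN^{-2}$ satisfies $t\to0$ and $N^2t\to\infty$.
Dominated convergence now gives
\begin{equation}\label{eq:J}
	\|J_N(1/N)+KE^p\|_*\to0\quad\mbox{ as }N\to\infty.
\end{equation}

Write $u_N=a_Nz_N+v_N$. By Duhamel's formula,
$v_N=Ke^{t\Delta}E^p+J_N+r_N$, where
\[
	r_N(t):=\int_0^te^{(t-s)\Delta}\big[F(a_Nz_N+v_N)-F(a_Nz_N)\big](s)\,ds.
\]
Choose $M$, independent of $N$, such that
$\|Ke^{t\Delta}E^p+J_N(t)\|_*\leq M-1$ for $t\leq1$. As long as $t\leq1/N$ and
$\|v_N\|_*\leq M$ on $[0,t]$, we have
\[
	\|r_N(t)\|_*
	\leq CM\int_0^{1/N}\big(a_N^{p-1}\|z_N(s)\|_*^{p-1}+M^{p-1}\big)\,ds
	\leq C(N^{-2/p}+N^{-1}).
\]
For large $N$ this is less than $1/2$. By continuity, $u_N$ exists on $[0,1/N]$
and the bound on $r_N$ holds there. Since $a_N\|z_N(1/N)\|_*\to0$ and
$\|e^{\Delta/N}E^p-E^p\|_*\to0$, the assertion follows from \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sign}]
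Let $\beta\in\{0,2\pi/3,4\pi/3\}$. By Lemmas \ref{lem:cancel} and \ref{lem:range},
Theorem \ref{th:main} (i) with $m=1$ and $T=\infty$ applies to $|u_N(\cdot,1/N)|$
for large $N$. The resulting bounded global solution dominates
$|u_N(\cdot,1/N+t)|$ by the comparison principle. So the three Schwartz functions
$f_{N,\beta}$ give bounded global solutions. Their oscillating parts add up to
zero, and hence their mean is $KE^p$.

If a norm were bounded by $C$ on the global Schwartz data, the triangle inequality
would give $K\|E^p\|\leq C$ for all $K>0$. This forces $\|E^p\|=0$, which is
impossible.
\end{proof}

\end{document}
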